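\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\mathbb C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Invariant subalgebras of tensor powers and wreath products]
{Invariant subalgebras of infinite tensor powers and of wreath products
by the infinite symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the group of finitary permutations of a countably infinite set $I$,
and $M$ be a von Neumann algebra with a faithful normal state. We show that
every $S$-invariant von Neumann subalgebra of the tensor power $M^{\otimes I}$
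is the fixed algebra of a compact group acting diagonally on the tensor power
of a subalgebra of $M$.

For a tracial state, we classify all $S$-invariant subalgebras of the crossed
product $M^{\otimes I}\rtimes S$. This describes the conjugation-invariant
subalgebras of the group factor of $\Lambda\wr_IS$ for every countable group
$\Lambda$. For $\Lambda=\mathbb Z/2$ there are exactly $22$ of them.
\end{abstract}

\maketitle

\section{Introduction}

The problem of listing the von Neumann subalgebras invariant under a group
$\Gamma$ has two basic instances:
\begin{itemize}
\item the factors of a probability measure preserving action of $\Gamma$;
\item the conjugation-invariant subalgebras of the group von Neumann algebra
$\mathrm L(\Gamma)$, which generalize the normal subgroups of $\Gamma$.
\end{itemize}

For many groups, all subalgebras of the second kind come from normal subgroups.
This is the ISR property of Amrutam and Jiang \cite{AJ}. Jiang and Zhou
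\cite{JZ} proved it for the finitary symmetric group, and Dudko and Jiang
\cite{DJ} for certain wreath products with a simple base. Where it fails,
complete lists are known for particular groups \cite{JL,JLi,JX,ADJS1}. Jiang and
Liu \cite[\S4]{JL} ask for further ones, and point out that for
$\mathbb Z\wr F_2$ the obstacle is the first instance of the problem, for a
Bernoulli shift. Both instances are contained in the problem of describing the
$\Gamma$-invariant subalgebras of a crossed product $Q\rtimes\Gamma$. It is
studied by Amrutam, Dudko, Jiang and Skalski \cite{ADJS2}, under mixing
assumptions that force $\Gamma$ to be torsion-free if $Q\ne\C$.

We solve this problem for the group $S$ of finitary permutations of
$I=\mathbb N$ acting on the tensor power $Q=M_I$ of an arbitrary tracial von
Neumann algebra $M$. Put $R:=M_I\rtimes S$.

Here is the supply of examples. Take a subalgebra $B\subseteq M$, a central
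projection $p\in B$, and a subalgebra $D\subseteq Bp$ with unit $p$ that is
{\sl atomic}, i.e.\ a direct sum of matrix algebras. Let $W(B,p)$ be the weakly
closed span of the elements
\[x\prod_{i\in\supp s}p_i\cdot u_s,\qquad x\in B_I,\ s\in S.\]
It is an algebra: only the sites lying in $p$ may be permuted. Set
\[P(B,p,D):=\{x\in W(B,p)\ |\ xd_i=d_ix\text{ for all }d\in D,\ i\in I\}.\]
One can pass further to the fixed algebra of a compact group of automorphisms
commuting with $S$. We prove that there is nothing else:
\begin{itemize}
\item (Corollary~\ref{base}) the $S$-invariant subalgebras of $M_I$ are the
algebras $(L_I)^H$, for a unique subalgebra $L\subseteq M$ and a unique compact
group $H$ of state preserving automorphisms of $L$. This holds for every
faithful normal state, and no conditional expectation is assumed to exist;
\item (Theorems~\ref{galois} and \ref{split}) the $S$-invariant subalgebras of
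$R$ are the algebras $P(B,p,D)^H$, and the quadruple $(B,p,D,H)$ is unique;
\item (Theorem~\ref{wreath}) for $M=\mathrm L(\Lambda)$, we determine which
quadruples give subalgebras invariant under the whole group $\Lambda\wr_IS$.
\end{itemize}
The case $M=\C$ is the theorem of \cite{JZ}. In general, $H$ ranges over the
compact groups of equivariant automorphisms of $P(B,p,D)$. We compute these
automorphisms for subalgebras of $M_I$, for abelian $M$, and for wreath products
with an icc base, but not in the remaining cases. No novelty is claimed for the
individual examples with $\Lambda=\mathbb Z/2$ (compare \cite{ADJS1}, which
treats semidirect products with a $2$-torsion base); the point of
Example~\ref{22} is that the list is complete.

The proofs rest on (a) a Tannakian description of the systems of tensors closed
under contraction, which is a Hilbert space variant of a theorem of Schrijver
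\cite{Sch} in the spirit of \cite{DR} (Appendix~\ref{app}), and (b) the
observation, familiar from the work on the ISR property \cite{JZ,DJ}, that
$E(u_s)u_s^*$ commutes with the range of an equivariant conditional expectation
$E$. In ergodic theory, descriptions of factors by compact groups go back to
Veech \cite{V}.

\subsection{Notation}
Subalgebras are weakly closed $*$-subalgebras, unital unless another unit is
specified. Let $\varphi$ be a faithful normal state on $M$. The elements of $I$
are called {\sl sites}, and $F,F',A,A'$ denote finite sets of sites. We write
$M_F$ for the tensor power over $F$, and $a_i$ for the copy of $a\in M$ at the
site $i$. Thus $u_sa_iu_s^*=a_{s(i)}$. Put $\alpha_s:=\Ad u_s$.
{\sl Invariant} means invariant under all $\alpha_s$.

Each $x\in R$ has a Fourier expansion $\sum_sx_su_s$ with $x_s\in M_I$. The
state $x\mapsto\varphi^{\otimes I}(x_e)$ is denoted again by $\varphi$, and its
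cyclic and separating vector by $\Omega$. For a subspace $X\subseteq R$, let
$[X]$ be the closure of $X\Omega$. Let $S_F$ be the symmetric group of $F$,
$R_F:=M_F\rtimes S_F$, and $E_F$ be the $\varphi$-preserving conditional
expectation onto $R_F$. Then $E_FE_{F'}=E_{F\cap F'}$. For a subalgebra
$N\subseteq R$ put $N_F:=N\cap R_F$; we regard $N_i:=N_{\{i\}}$ as a subalgebra
of $M$.

Let $F$ and $A$ be disjoint. Deleting the Fourier terms with
$s\notin S_F\times S_A$ is a conditional expectation
$R_{F\cup A}\to R_F\bar\otimes R_A$. Its composition with
$\mathrm{id}\otimes\psi$, for a normal functional $\psi$ on $R_A$, is the
{\sl slice map} $\sigma_\psi\colon R_{F\cup A}\to R_F$. It is normal and
$R_F$-bimodular. For $\psi=\langle\,\cdot\,\Omega,\eta\rangle$ with
$\eta\in[R_A]$ we write $\sigma_\eta$; these functionals are norm dense in the
predual. One has
\[\sigma_\eta(x)\Omega=c_\eta(x\Omega),\qquad
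\|\sigma_\eta(x)\|\le\|\eta\|\,\|x\|,\]
where the {\sl contraction} $c_\eta$ is the adjoint of
$\xi\mapsto\xi\otimes\eta$.

A {\sl one-site slice} of $x\in M_F$ at $k$ is obtained by applying a normal
functional at each site other than $k$. By the commutation theorem for tensor
products, $x\in B_F$ as soon as all one-site slices of $x$ lie in a subalgebra
$B\subseteq M$.

\section{Invariant subalgebras as fixed algebras of compact groups}

\begin{lemma}\label{local}
Let $N\subseteq R$ be an invariant subalgebra. Then {\rm(i)} $E_F(N)=N_F$, the
union of the $N_F$ is weakly dense in $N$, and $N_F$ consists of the elements of
$N$ fixed by the pointwise stabilizer of $F$; {\rm(ii)}
$\sigma_\eta(N_{F\cup A})\subseteq N_F$ for all $\eta\in[N_A]$.
\end{lemma}
\begin{proof}
Choose $t_n\in S$ fixing $F$ pointwise such that, for each $A$ disjoint from
$F$, $t_n(A)\cap A=\varnothing$ for large $n$. Then
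$\alpha_{t_n}(x)\Omega\to E_F(x)\Omega$ weakly. This is clear for
$x\in R_{F\cup A}$, and follows for all $x$ by density. As $\Omega$ is
separating, $\alpha_{t_n}(x)\to E_F(x)$ weakly. Also $E_F(x)\to x$ as $F$ grows.
This gives (i). For (ii), note that $\sigma_{y\Omega}(x)=E_F(y^*x)$ for
$y\in N_A$, and pass to the limit.
\end{proof}

For a non-empty finite $J\subset I$, let $C_J$ be the sum of the spaces
$[M_Ju_s]$ over the transitive $s\in S_J$. Sorting permutations by their orbits,
we get
\[[R_F]=\bigoplus_\pi C_\pi,\qquad C_\pi:=\bigotimes_{J\in\pi}C_J,\]
where $\pi$ runs over the partitions of $F$.

\begin{lemma}\label{graded}
If $N$ is an invariant subalgebra then
$[N_F]=\bigoplus_\pi([N_F]\cap C_\pi)$.
\end{lemma}
\begin{proof}
For $J\subseteq F$, let $Q$ be the projection of $[R_F]$ onto
$[R_J]\otimes[R_{F\smallsetminus J}]$. The algebra generated by these
projections contains the projections onto the $C_\pi$. So it suffices to show
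that $Q\xi\in[N_F]$ for $\xi\in[N_F]$. Let $\rho$ be the operator on $[R_J]$
obtained as the partial trace of $|Q\xi\rangle\langle Q\xi|$.

Let $\xi'$ be a copy of $\xi$ on a disjoint copy $F'\supseteq J'$ of
$F\supseteq J$. Given $\zeta\in[N_F]$, apply to $\zeta\otimes\xi'$ the
involution exchanging $J$ and $J'$, and then apply $c_{\xi'}$. By
Lemma~\ref{local}, the result lies in $[N_F]$. The contraction kills the terms
whose permutation does not preserve $F$. The remaining terms come from
$Q\zeta\otimes Q\xi'$, and the result is $(\rho\otimes1)Q\zeta$. By iteration,
$(\rho^n\otimes1)Q\xi\in[N_F]$ for all $n\ge1$. The support projection of $\rho$
fixes $Q\xi$ and is a strong limit of polynomials in $\rho$ with no constant
term. Hence $Q\xi\in[N_F]$.
\end{proof}

Call an invariant subalgebra $P$ {\sl split} if
$\sigma_\psi(P_{F\cup A})\subseteq P_F$ for all $F,A,\psi$.

\begin{lemma}\label{hull}
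Every invariant subalgebra $N$ is contained in a smallest split subalgebra $P$,
its {\sl hull}. The algebra $P_F$ is the weakly closed span of the slices
$\sigma_\eta(x)$, where $x\in N_{F\cup A}$, $\eta\in[R_A]$, and $A$ varies.
\end{lemma}
\begin{proof}
Denote this span by $P(F)$. By density it contains the slices by all normal
functionals, so it is self-adjoint. By invariance of $N$, the set $A$ can be
moved off any given finite set. In particular, $P(F)$ increases with $F$.

Let $F,A,A'$ be disjoint, $s\in S_{F\cup A}$ and $t\in S_{F\cup A'}$. If $st$
preserves $A$ and $A'$ then $s(A)=A$ and $t(A')=A'$. Therefore
\begin{equation}\label{product}
\sigma_\eta(x)\,\sigma_{\eta'}(x')=\sigma_{\eta\otimes\eta'}(xx')\qquad
(x\in R_{F\cup A},\ x'\in R_{F\cup A'}),
\end{equation}
so $P(F)$ is an algebra. A slice of a slice is a slice, and on each $R_{F'}$
with $F'\supseteq F$ the map $E_F$ is a slice map. Hence the weak closure $P$ of
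$\bigcup_FP(F)$ satisfies $P_F=P(F)$ and is split.
\end{proof}

Denote by $\Aut_S(P)$ the group of $\varphi$-preserving automorphisms of $P$
commuting with all $\alpha_s$, with the topology of strong convergence on $[P]$.
By Lemma~\ref{local}(i), it preserves each $P_F$.

\begin{theorem}\label{galois}
The map $(P,H)\mapsto P^H$ is a bijection from the pairs consisting of a split
subalgebra $P\subseteq R$ and a compact subgroup $H\subseteq\Aut_S(P)$ onto the
invariant subalgebras of $R$. The algebra $P$ is the hull of $N=P^H$, and
\begin{equation}\label{action}
g(\sigma_\eta(x))=\sigma_{g\eta}(x)\qquad
(g\in H,\ x\in N_{F\cup A},\ \eta\in[P_A]).
\end{equation}
\end{theorem}
\begin{proof}
Let $N$ be invariant, with hull $P$. Put
$\mathcal H:=\bigoplus_{k\ge1}C_k$, where $C_k:=C_{\{1,\dots,k\}}$. Identify
$C_{k_1}\otimes\dots\otimes C_{k_n}$ with $C_\pi$, for the partition $\pi$ into
consecutive intervals of lengths $k_1,\dots,k_n$. Let
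$V_n\subseteq\mathcal H^{\otimes n}$ be the orthogonal sum of the corresponding
spaces $[N]\cap C_\pi$. These subspaces are stable under permutations and tensor
products, and under contractions by Lemma~\ref{local}(ii). Also $\Omega\in V_1$.
Proposition~\ref{tannaka} gives a closed subspace $K\subseteq\mathcal H$ and a
compact group $H$ of unitaries of $K$ with $V_n=(K^{\otimes n})^H$.

The projections onto the $C_k$, and the permutations of the sites of $C_k$,
preserve $V_n$ when applied in one tensor factor. By
Proposition~\ref{tannaka}, they preserve $K$ and commute with $H$. So $K\cap C_k$
defines an $H$-module $K(J)\subseteq C_J$ for each $k$-element set $J$. Let $H$
act diagonally on
\[K_F:=\bigoplus_\pi\bigotimes_{J\in\pi}K(J).\]
These actions are compatible with permutations and tensor products, and with
enlarging $F$, since $H$ fixes $\Omega$. By Lemma~\ref{graded},
$[N_F]=(K_F)^H$.

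The inclusions $[N_{F\cup A}]\subseteq K_{F\cup A}$ show that
$[P_F]\subseteq K_F$, and that in Lemma~\ref{hull} it suffices to take
$\eta\in K_A$. Conversely, $K(J)$ is spanned by contractions of vectors of
$[N]$, so $K(J)\subseteq[P_J]$. Thus $[P_F]=K_F$.

For $a=\sigma_\eta(x)$ with $x\in N_{F\cup A}$ and $\eta\in K_A$, put
$a^g:=\sigma_{g\eta}(x)$. As $g$ fixes $x\Omega$, we have
$a^g\Omega=g(a\Omega)$. For another such slice $b$, formula \eqref{product}
gives $g(ab\Omega)=a^gb^g\Omega$. Hence $gag^{-1}=a^g$ on $[P]$, where $P$ acts
faithfully. This makes $H$ a compact subgroup of $\Aut_S(P)$ that fixes $N$ and
satisfies \eqref{action}. Moreover,
\[\int_Ha^g\,dg=\sigma_{\bar\eta}(x),\qquad
\bar\eta:=\int_Hg\eta\,dg\in(K_A)^H=[N_A],\]
and this element lies in $N$ by Lemma~\ref{local}(ii). Averaging over $H$ is a
normal map, so $P^H=N$.

For uniqueness, let $(P,H)$ be any pair and $N=P^H$. Take a finite-dimensional
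$H$-stable subspace of $P_F$, with a basis $(e_j)$ such that $(e_j\Omega)$ is
orthonormal. Let $e_j'$ be copies of the $e_j$ on a disjoint set. Then
$\sum_je_je_j'^*\in N$, and each $e_j$ is a slice of this element. By the
Peter--Weyl theorem such subspaces span a weakly dense subspace of $P_F$. So $P$
is the hull of $N$.

Suppose that also $N=P^{H'}$. Averaging over either group is the
$\varphi$-preserving conditional expectation $P\to N$. So the two Haar measures
agree on the functions $g\mapsto\psi(g(x))$, where $x\in P_F$ and $\psi$ is
normal. These functions separate points and are closed under complex
conjugation. They are closed under products as well, since two elements $x$ can
be moved to disjoint sets of sites. By the Stone--Weierstrass theorem on
$H\cup H'$, the Haar measures coincide, so $H=H'$.
\end{proof}

\begin{corollary}\label{base}
Let $\Gamma$ be a group of permutations of $I$ that is $n$-transitive for all
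$n$, e.g.\ $\Gamma=S$. Every $\Gamma$-invariant subalgebra of $M_I$ equals
$(L_I)^H$, for a unique subalgebra $L\subseteq M$ and a unique compact group $H$
of $\varphi$-preserving automorphisms of $L$, acting diagonally.
\end{corollary}
\begin{proof}
Each $s\in S$ is a pointwise limit of elements $\gamma_n\in\Gamma$, and then
$\gamma_n(x)\to\alpha_s(x)$ strongly for $x\in M_I$. So the subalgebra is
$S$-invariant. Its hull $P$ lies in $M_I$. Put $L:=P_i$. All one-site slices of
$P_F$ lie in $L$, so $P=L_I$. An element of $\Aut_S(L_I)$ preserves each copy of
$L$ and acts on all copies in the same way. Apply Theorem~\ref{galois}.
\end{proof}

\begin{example}
For $M=\C^2$ with unequal weights, the only possibilities are $\C$ and $M_I$.
So the action of any such $\Gamma$ on independent tosses of a biased coin,
indexed by $I$, is prime: it has no non-trivial proper factor.
\end{example}

\section{Split subalgebras in the tracial case}

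From now on $\varphi=\tau$ is a trace. Call $y\in R_F$ {\sl homogeneous} of type
$\pi$ if $y\Omega\in C_\pi$. Such an element {\sl moves} $i\in F$ if
$\{i\}\notin\pi$. For an invariant subalgebra $N$ we now have
$N\Omega=R\Omega\cap[N]$. Hence, by Lemmas~\ref{local} and \ref{graded}, $N_F$
contains the homogeneous components of its elements, and the trace preserving
expectation onto $N$ preserves types.

\subsection{The relative commutant}
Fix a split subalgebra $P$. Let $E$ be the trace preserving expectation onto
$P$, and set
\[L:=P_i,\qquad P^c:=P'\cap R,\qquad D^+:=(P^c)_i.\]
The algebras $L,D^+\subseteq M$ commute. Comparing Fourier coefficients, we get
\begin{equation}\label{intertwine}
d_iy_s=y_sd_{s(i)}\qquad(d\in D^+,\ y\in P).
\end{equation}
Let $p\in L$ be the supremum of the supports of $E_{\{i\}}(yy^*)$ over all
homogeneous $y\in P$ moving $i$. It is the least projection of $M$ with $p_iy=y$
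for all such $y$. Taking adjoints gives $yp_i=y$.

\begin{lemma}\label{atomic}
The projection $p$ is central in $L$ and in $D^+$, and $D:=D^+p$ is atomic.
\end{lemma}
\begin{proof}
The set of homogeneous $y\in P$ moving $i$ is stable under left multiplication
by the unitaries of $L_i$, so $p$ is central in $L$. A homogeneous $y\in P_F$
that does not move $i\in F$ lies in $M\bar\otimes R_{F\smallsetminus\{i\}}$, and
its slices lie in $L$. So it commutes with $p_i$. Hence $p\in D^+$, and $p$ is
central there because $p\in L$.

Let $Dr$ be the diffuse direct summand of $D$, and choose unitaries $w_n$ of
$Dr$ tending weakly to $0$. For $y\in P$, formula \eqref{intertwine} gives
$(w_n)_i\,y_s\,(w_n^*)_{s(i)}=r_iy_s$. If $s(i)\ne i$ then the left side tends
weakly to $0$ in $L^2$, as one checks on elementary tensors. So $r_iy=0$ for all
homogeneous $y$ moving $i$. Since $r\le p$, we get $r=0$.
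\end{proof}

\begin{lemma}\label{commutant}
If $z\in(P^c)_F$ and $p_iz=z$ for all $i\in F$, then $z\in D^{\otimes F}$.
\end{lemma}
\begin{proof}
Let $z'\in P^c$ be a homogeneous component of $z$ moving some $i$. Let
$y\in P_{F'}$ be homogeneous and move $i$; by invariance we may assume
$F\cap F'=\{i\}$. Every permutation occurring in $yz'$ sends some point of
$F\smallsetminus\{i\}$ out of $F$, and no permutation occurring in $z'y$ does.
As $yz'=z'y$, both vanish. Therefore
\[\tau\bigl(E_{\{i\}}(y^*y)\,E_{\{i\}}(z'z'^*)\bigr)=\tau(y^*yz'z'^*)=0.\]
Varying $y$, we obtain $p_iz'=0$. But $p_iz'=z'$. Thus $z\in M_F$.

Let $a$ be a one-site slice of $z$ at $i$, and $y\in P_{F'}$ with $i\in F'$.
Move the other sites of $z$ off $F'$ and slice the identity $zy=yz$. This gives
$a_iy=ya_i$, so $a\in D^+$. Hence $z\in(D^+)_F$, and the assertion follows.
\end{proof}

\subsection{Transpositions}
Write $D=\bigoplus_{\beta\in\Sigma}D^\beta$, where
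$D^\beta\cong\operatorname{End}(\C^{n_\beta})$ has unit $q^\beta$. For
$s\in S_F$, let $f_s^\beta\in(D^\beta)^{\otimes F}$ be the operator permuting
the factors of $(\C^{n_\beta})^{\otimes F}$ by $s$. Put
$v_s^\beta:=(f^\beta_s)^*u_s$. These elements commute with all $d_i$, $d\in D$,
and $v_s^\beta v_t^\beta=v^\beta_{st}$ for $s,t\in S_F$. For a cycle $s$ we take
$F=\supp s$.

\begin{lemma}\label{transp}
For each $\beta\in\Sigma$ one has $q^\beta\in L$ and $v^\beta_{(12)}\in P$.
\end{lemma}
\begin{proof}
Put $q:=q^\beta$, and denote by $\tau_k$ the partial trace at the site $k$.
First we find $y\in P_F$, $t\in S_F$ and $k$, for some $F$, with
\begin{equation}\label{nonzero}
t(k)\ne k,\qquad\tau_k(y_tq_k)\ne0.
\end{equation}
As $0\ne q\le p$, there are $x\in P_A$, $s\in S_A$ and $k$ with
$i:=s^{-1}(k)\ne k$ and $q_kx_s\ne0$. Transport $x,s,k$ to $x',s',k'$ by a
permutation that fixes $i$ and maps $A$ to a set $A'$ with $A\cap A'=\{i\}$. Put
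$y:=xx'^*$ and $t:=ss'^{-1}$, so that $t(k')=k$. Since $S_A\cap S_{A'}=\{e\}$,
we have $y_t=x_s\,\alpha_t((x'_{s'})^*)$. This is the product of $x_s$ and a
copy of $x_s^*$ that share only their $k$-th tensor factors. If
$q_kx_s=\sum_ma_m\otimes b_m$ is the Schmidt decomposition, with $a_m$
orthonormal at the site $k$, then
$\tau_k(y_tq_k)=\sum_mb_m\otimes b_m^*\ne0$. This proves \eqref{nonzero}.

Put $j:=t^{-1}(k)$ and choose a site $o\notin F$. Let $u:=u_{(oj)}$,
$d:=q_oq_j$, $\tilde y:=yq_j$, and let $c$ be the $3$-cycle $(ok)(oj)$. The
element $w:=y\cdot uy^*u$ belongs to $P$. Since $q_o$ and $q_j$ commute with
$y$, and $du=q_juq_j$, we get
\[\tau\bigl(w(du_c)^*\bigr)=\tau\bigl(\tilde yu\tilde y^*u_{(ok)}\bigr)
=\sum_{r\in S_F,\ r(j)=k}\|\tau_k(\tilde y_r)\|_2^2.\]
For the second equality, note that $r(oj)r'^{-1}=(ok)$ with $r,r'\in S_F$ holds
if and only if $r=r'$ and $r(j)=k$. As $\tilde y_t=y_tq_k$, the sum is positive.
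Hence $E(du_c)\ne0$.

For $x\in P$ one has $du_cx=\alpha_c(x)du_c$, and so
$E(du_c)x=\alpha_c(x)E(du_c)$. Thus $z:=E(du_c)u_c^*\in P^c$. The element
$E(du_c)\in P_{\{o,j,k\}}$ is homogeneous and moves all three sites. By
Lemma~\ref{commutant}, $z\in D^{\otimes3}$. Since $zu_c\in P$ commutes with all
copies of $D$, it equals $\sum_\gamma\lambda_\gamma v_c^\gamma$ for some scalars
$\lambda_\gamma$. Its inner product with $du_c$ is $\|E(du_c)\|_2^2\ne0$, so
$\lambda_\beta\ne0$.

Now $P$ contains
$zz^*=\sum_\gamma|\lambda_\gamma|^2(q^\gamma)^{\otimes3}$, and slicing gives
$q\in L$. Therefore $v_c^\beta\in P$, and by invariance the same holds for all
$3$-cycles. Finally,
$v^\beta_{(123)}v^\beta_{(234)}=v^\beta_{(12)}v^\beta_{(34)}$, and
$v^\beta_{(12)}$ is a slice of this element.
\end{proof}

\subsection{The list of split subalgebras}
\begin{theorem}\label{split}
The split subalgebras of $R$ are exactly the algebras $P(B,p,D)$, and distinct
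triples give distinct algebras.
\end{theorem}
\begin{proof}
The algebra $W(B,p)$ is split by inspection. So is $P(B,p,D)$, because slice
maps are bimodular.

Let $P$ be split, with $p$ and $D$ as above. Let $\widetilde P$ be generated by
$P$ and all $d_i$, $d\in D$. It is the weakly closed span of the products of
elementary tensors over $D+\C$ with elements of $P$, so it is split. It commutes
with all $q_i^\beta$. By Lemma~\ref{transp}, it contains the elements
$q^\beta_iq^\beta_ju_{(ij)}$.

Let $B$ be the weakly closed span of the one-site slices of the Fourier
coefficients of the elements of the algebras $\widetilde P_F$. It is
self-adjoint and contains $L$ and $D$. To see that it is an algebra, take slices
of $y_s$ at $k$ and of $y'_t$ at some site. Move the latter site to
$i:=s^{-1}(k)$, and the other sites of $y'$ away from those of $y$. Then
$(yy')_{st}=y_s\alpha_s(y'_t)$, and the product of the two slices is a slice of
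this coefficient at $k$.

A slice of $y_s$ at $k$ lies in $pMp$ if $s(k)\ne k$. If $s(k)=k$, it lies in
$\widetilde P_k$, which is generated by $L$ and $D$. Hence $p$ is central in
$B$, $B(1-p)=L(1-p)$, and $\widetilde P\subseteq P(B,p,Z)$, where $Z$ is the
centre of $D$.

We claim that $\widetilde P=P(B,p,Z)$. Cut an element of $P(B,p,Z)$ supported on
finitely many sites by the projections $q^\beta$ and $1-p$ at each site. The
sites carrying $1-p$ are not moved, and contribute factors from $L$. So it
suffices to show that
\[\Bigl(\bigotimes_{k\in F}x_k\Bigr)u_s\in\widetilde P\quad\text{for }s\in S_F,\
a\colon F\to\Sigma,\ 0\ne x_k\in q^{a(k)}Bq^{a(s^{-1}k)}.\]
By linearity and density, we may assume that $x_k$ is a one-site slice at $k$ of
the coefficient at $s_k$ of some $y^k\in\widetilde P_{F_k}$. We may take the
sets $F_k$ pairwise disjoint, with $F_k\cap F=\{k\}$. Put $i_k:=s_k^{-1}(k)$.
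Replacing $y^k$ by $q_k^{a(k)}y^kq_{i_k}^{a(s^{-1}k)}$ does not change $x_k$.

Extend $a$ to $F^+:=F\cup\{i_k\ |\ k\in F\}$ by $a(i_k):=a(s^{-1}k)$. This is
consistent when $i_k=k$, because $y^k\ne0$ commutes with all $q^\beta_k$. The
injection $s^{-1}k\mapsto i_k$ preserves $a$, so it extends to a permutation
$r\in S_{F^+}$ preserving $a$. Such a permutation is a product of transpositions
preserving $a$. Hence $yu_r\in\widetilde P$, where $y:=\prod_ky^k$.

Put $t:=\prod_ks_k$. Then $tr=s\times t'$, where $t'$ permutes
$A:=\bigcup_kF_k\smallsetminus F$. Let $\psi$ be the functional on $R_A$ that
takes the coefficient at $t'$ and applies to it the functionals defining the
$x_k$. The coefficient of $\sigma_\psi(yu_r)$ at $s''\in S_F$ is a slice of the
coefficient of $y$ at $(s''\times t')r^{-1}$. This permutation sends $i_k$ to
$s''s^{-1}k\in F$. It can occur in $y$ only if it preserves every $F_k$, which
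forces $s''=s$. Thus $\sigma_\psi(yu_r)=(\bigotimes_kx_k)u_s$, and the claim is
proved.

Let $\Phi$ be the average of the conjugations by the compact group
$\prod_{i\in F}U(D+\C)_i$. If $d$ is an elementary tensor over $D+\C$ and
$y\in P_F$, then $\Phi(dy)=\Phi(d)y\in P$, since $Z\subseteq L$ by
Lemma~\ref{transp}. So every element of $\widetilde P_F$ commuting with the
copies of $D$ lies in $P$. Therefore $P=P(B,p,D)$.

It remains to see that this construction, applied to an algebra $P(B,p,D)$,
returns the given triple. The algebra contains the elements $q^\beta_1$ and
$v^\beta_{(12)}$ attached to $D$, so $p$ is recovered. Let $a\in pMp$ be such
that $a_1$ commutes with them. Write $q^\beta Mq^\beta=D^\beta\otimes M^\beta$
and $aq^\beta=\sum e^\beta_{mn}\otimes a_{mn}$, with matrix units
$e^\beta_{mn}$ of $D^\beta$. Commutation with $v^\beta_{(12)}$ means that
$a_{mn}\otimes1=1\otimes a_{mn}$. So the $a_{mn}$ are scalars and $a\in D$.
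Finally, $B(1-p)\subseteq P(B,p,D)_1$, and each
$x\in e^\beta_{11}Be^\gamma_{11}$ is a one-site slice of the coefficient of
\[\sum_{m,n}\bigl(e^\beta_{m1}xe^\gamma_{1n}\otimes
e^\gamma_{n1}x^*e^\beta_{1m}\bigr)u_{(12)}\in P(B,p,D).\]
These elements and $D$ generate $B$.
\end{proof}

\begin{proposition}\label{abelian}
Let $B$ be abelian and $P=P(B,p,D)$. Then $P$ is generated by $B_I$ and the
elements $v^\beta_{ij}:=q_i^\beta q_j^\beta u_{(ij)}$. The elements of
$\Aut_S(P)$ are the pairs $(\theta,\varepsilon)$, where $\theta$ is a trace
preserving automorphism of $B$ permuting the $q^\beta$, and
$\varepsilon\in\{\pm1\}^\Sigma$. They act by
\[b_i\mapsto\theta(b)_i,\qquad
v_{ij}^\beta\mapsto\varepsilon_\beta v_{ij}^{\theta(\beta)}.\]
\end{proposition}
\begin{proof}
Label the sites of a finite set by the projections $q^\beta$ and $1-p$. The
algebra $P$ is spanned by the elements $xu_s$, where $x\in B_F$ is supported on
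one labelling and $s$ preserves that labelling and fixes the sites labelled
$1-p$. This gives the generators. Multiplying $xu_s$ by the sign of $s$ on the
sites with $\varepsilon_\beta=-1$ is a trace preserving automorphism, and
$\theta$ acts diagonally. So all pairs occur.

Let $g\in\Aut_S(P)$, and let $\theta$ be its restriction to $P_i=B$. Then $g$
preserves $B\bar\otimes B$ and its orthogonal complement in $P_{\{1,2\}}$. So
$g(v^\beta_{12})=bu_{(12)}$, where
\[|b|^2=\theta(q^\beta)\otimes\theta(q^\beta)\le
\sum_\gamma q^\gamma\otimes q^\gamma.\]
Hence $\theta(q^\beta)\le q^\gamma$ for some $\gamma$. The same holds for
$g^{-1}$, so $\theta$ permutes the $q^\beta$. As $v^\beta_{12}$ is symmetric and
self-adjoint, the function $b$ is symmetric and real. The relation
$v^\beta_{12}v^\beta_{23}v^\beta_{12}=q_2^\beta v^\beta_{13}$ gives
$b(x,y)b(y,z)=1$ almost everywhere on $\theta(q^\beta)^{\otimes3}$. Therefore
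$b$ is a constant sign on its support.
\end{proof}

\section{Invariant subalgebras of the group factors of wreath products}

Let $\Lambda$ be a countable group, $G:=\Lambda\wr_IS$, and
$M:=\mathrm L(\Lambda)$, so that $R=\mathrm L(G)$. We regard $\Lambda$ as a
group of unitaries of $M$. Both $\Lambda$ and $G$ act by conjugation.

\begin{theorem}\label{wreath}
The $G$-invariant subalgebras of $\mathrm L(G)$ are the algebras
$P(L_0\oplus Mp,p,D)^H$, each listed once, where
\begin{enumerate}
\item $p$ is a central projection of $M$;
\item $L_0\subseteq M(1-p)$ is a $\Lambda$-invariant subalgebra with unit $1-p$;
\item $D\subseteq Mp$ is a $\Lambda$-invariant atomic subalgebra with unit $p$;
\item $H$ is a compact group of trace preserving automorphisms of
$P(L_0\oplus Mp,p,D)$ commuting with $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N=P^H$ be $G$-invariant, where $P=P(B,p,D)$. For $\lambda\in\Lambda$ and
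$i\in F$, the map $\Ad\lambda_i$ commutes with the slice maps to $R_F$. So it
preserves the hull $P$, and commutes with $H$ by \eqref{action}. It follows from
their definitions that $p$, $D$ and $L_0:=B(1-p)=L(1-p)$ are
$\Lambda$-invariant. In particular, $p$ is central in $M$. The element
\[\lambda_1v^\beta_{(12)}\lambda_1^*
=(\lambda\otimes1)f^\beta_{(12)}(1\otimes\lambda^*)u_{(12)}\]
belongs to $P$, and slicing its coefficient gives $\lambda q^\beta\in B$. Hence
$Bp=Mp$.

Conversely, assume (1)--(4) and put $B:=L_0\oplus Mp$. Write
$\lambda=\lambda'\lambda''$, where $\lambda':=\lambda p+1-p$ and
$\lambda'':=p+\lambda(1-p)$. Then $\lambda'\in B$, while $\Ad\lambda''_i$
preserves $B_I$ and fixes the elements $\prod_{k\in\supp s}p_k\cdot u_s$. So
$\Ad\lambda_i$ preserves $W(B,p)$. It preserves the copies of $D$ as well, and
therefore $P(B,p,D)$ and $P(B,p,D)^H$. Uniqueness follows from
Theorems~\ref{galois} and \ref{split}.
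\end{proof}

\begin{corollary}
Let $\Lambda$ be icc, i.e.\ let all its non-trivial conjugacy classes be
infinite. Then the $G$-invariant subalgebras of $\mathrm L(G)$ are {\rm(i)} the
algebras $\mathrm L(G_0)$ with $[G,G]\subseteq G_0\subseteq G$; {\rm(ii)} the
algebras $(L_I)^H$, where $L\subseteq\mathrm L(\Lambda)$ is $\Lambda$-invariant
and $H$ is a compact group of trace preserving automorphisms of $L$ commuting
with $\Lambda$.
\end{corollary}
\begin{proof}
As $M$ is a factor, $p\in\{0,1\}$, and $p=0$ gives (ii). Let $p=1$. For
$\delta>0$, the sum of the $D^\beta$ with $\tau(q^\beta)\ge\delta$ is
finite-dimensional and $\Lambda$-invariant. The conjugation representation on
$\ell^2(\Lambda\smallsetminus\{e\})$ has no non-zero finite-dimensional
subrepresentation, since the diagonal of the corresponding projection would be a
summable class function. So $D=\C$ and $P=\mathrm L(G)$. This algebra is a
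factor, so an automorphism commuting with $G$ multiplies the group unitaries by
a character of $G$. This gives (i).
\end{proof}

\begin{corollary}\label{abwreath}
Let $\Lambda$ be abelian, so that $M=L^\infty(\widehat\Lambda)$. Then the
$G$-invariant subalgebras of $\mathrm L(G)$ are in bijection with the following
data, taken modulo null sets: an unordered, possibly empty, family of disjoint
sets $X_\beta\subseteq\widehat\Lambda$ of positive measure; a
sub-$\sigma$-algebra on the complement of their union; a compact group of pairs
$(\theta,\varepsilon)$ as in Proposition~\ref{abelian}, such that each $\theta$
maps each $X_\beta$ onto $X_{\theta(\beta)}$ by a translation of
$\widehat\Lambda$.
\end{corollary}
\begin{proof}
Only condition (4) of Theorem~\ref{wreath} needs to be rewritten. The map
$\Ad\lambda_1$ fixes $B_I$ and multiplies $v^\beta_{12}$ by
$\lambda\otimes\lambda^*$. It commutes with $(\theta,\varepsilon)$ if and only
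if $\theta(\lambda q^\beta)=\chi_\beta(\lambda)\lambda\,\theta(q^\beta)$ for all
$\beta$, with scalars $\chi_\beta(\lambda)$. If this holds for all $\lambda$
then $\chi_\beta$ is a character, and $\theta$ acts on $Mq^\beta$ as the
corresponding translation.
\end{proof}

\begin{example}\label{22}
Let $\Lambda=\mathbb Z/2$, so $M=\C^2$. The translation condition is automatic,
and the possibilities are as follows.
\[\begin{array}{c|c|c|c|c}
B&p&D&\Aut_S(P)&\text{number of algebras}\\ \hline
\C&0&0&1&1\\
\C^2&0&0&\mathbb Z/2&2\\
\C^2&1&\C&(\mathbb Z/2)^2&5\\
\C^2&\text{either minimal projection}&\C p&\mathbb Z/2&2+2\\
\C^2&1&\C^2&\text{dihedral of order }8&10
\end{array}\]
Thus $\mathrm L(\mathbb Z/2\wr_IS)$ has exactly $22$ conjugation-invariant
subalgebras. In the first three rows $H$ acts by characters, so these $8$
algebras come from normal subgroups. The other $14$ do not, since a group
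unitary moving a site forces $p=1$ and, by \eqref{intertwine}, $D=\C$.
\end{example}

\appendix
\section{Systems of tensors closed under contraction}\label{app}

In finite dimension, the next statement is a variant of the main theorem of
\cite{Sch}. We need it for an arbitrary Hilbert space, and give a full proof.

\begin{proposition}\label{tannaka}
Let $\mathcal H$ be a Hilbert space, and $V_n\subseteq\mathcal H^{\otimes n}$,
$n\ge1$, be closed subspaces stable under permutations of the factors. Suppose
that $V_1$ contains a unit vector $\Omega$, that
$V_n\otimes V_m\subseteq V_{n+m}$, and that $c_\eta(V_{n+m})\subseteq V_n$ for
all $\eta\in V_m$. Let $K$ be the closed span of the vectors $c_\eta w$, where
$w\in V_n$ and $\eta\in\mathcal H^{\otimes(n-1)}$. Let $H$ be the group of
unitaries $g$ of $K$ such that $g^{\otimes n}$ fixes $V_n$ pointwise for all
$n$.

Then $H$ is strongly compact and $V_n=(K^{\otimes n})^H$. Every bounded operator
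$a$ with $(a\otimes1)V_n\subseteq V_n$ for all $n$ preserves $K$ and commutes
there with $H$.
\end{proposition}
\begin{proof}
Clearly $V_n\subseteq K^{\otimes n}$. The last assertion follows from the
identities $ac_\eta w=c_\eta(a\otimes1)w$ and $gc_\eta w=c_{g\eta}w$, valid for
$w\in V_n$, $\eta\in K^{\otimes(n-1)}$ and $g\in H$.

Suppose first that $\dim K<\infty$. Then $H$ is the common stabilizer of
$\Omega$ and finitely many vectors $w_j$ from the spaces $V_n$. Tensoring with
powers of $\Omega$, we may assume that they lie in one $V_m$, and we discard
those proportional to $\Omega^{\otimes m}$. Let $w$ be the unit vector
proportional to
\[\Omega\otimes\bigotimes_j\bigl(w_j\otimes(w_j+\Omega^{\otimes m})\bigr).\]
A unitary of $K$ that preserves the line $\C w$ preserves the line of each
factor, and so it is a scalar multiple of an element of $H$.

Let $\xi\in(K^{\otimes n})^H$ and
$T:=|\xi\rangle\langle\Omega^{\otimes n}|$. By Schur--Weyl duality, the average
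$X_l$ of the $U(K)$-conjugates of
$T\otimes|w^{\otimes l}\rangle\langle w^{\otimes l}|$ is a linear combination of
permutations. Hence $V_n$ contains the vector
\[c_{w^{\otimes l}}X_l(\Omega^{\otimes n}\otimes w^{\otimes l})
=\int_{U(K)}|\langle gw,w\rangle|^{2l}\,gTg^{-1}\Omega^{\otimes n}\,dg.\]
As $l\to\infty$, the normalized measures $|\langle gw,w\rangle|^{2l}dg$
concentrate on the stabilizer of $\C w$, where $gTg^{-1}=T$. Therefore
$\xi=T\Omega^{\otimes n}\in V_n$. This argument applies equally to any
finite-dimensional space in place of $K$ whose tensor powers contain the $V_n$.

In general, let $\mathcal A$ be the von Neumann algebra of the operators $a$
such that $a\otimes1$ and $a^*\otimes1$ preserve all $V_n$. For $w\in V_m$, let
$\rho_w$ be the partial trace of $|w\rangle\langle w|$ over all factors but the
first. Exchanging the first factors of $\xi$ and $w$ in $\xi\otimes w$, and then
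applying $c_w$, gives $(\rho_w\otimes1)\xi$. So $\rho_w\in\mathcal A$. These
operators are compact, and their ranges span $K$. Hence the finite rank
projections $e\in\mathcal A$ with $\Omega\in e\mathcal H\subseteq K$ form a net
increasing to the projection onto $K$.

For such an $e$, the spaces $e^{\otimes n}V_n=V_n\cap(eK)^{\otimes n}$ satisfy
the hypotheses. So they are the invariants of a compact group
$H_e\subseteq U(eK)$. If $\Pi_n$ is the projection onto $V_n$, this says that
\[\Pi_ne^{\otimes n}=\int_{H_e}(ge)^{\otimes n}\,dg.\]
Regard these Haar measures as measures on the unit ball of $\mathcal B(K)$,
which is compact in the weak operator topology, and take a cluster point $\nu$.
The maps $v\mapsto v^{\otimes n}$ are continuous on this ball, so
$\Pi_n=\int v^{\otimes n}d\nu(v)$ weakly on $K^{\otimes n}$.

Let $H'$ be the closed set of contractions $v$ of $K$ such that $v^{\otimes n}$
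fixes $V_n$ pointwise for all $n$. For a unit vector $w\in V_n$ we have
$\int\langle v^{\otimes n}w,w\rangle\,d\nu=1$, so $\nu$ is supported on $H'$.
For $v\in H'$ we have $\|(v\otimes1)w\|=\|w\|$, i.e.\
$\operatorname{Tr}((1-v^*v)\rho_w)=0$. Hence $v^*v=1$ on $K$. A contraction and
its adjoint have the same fixed vectors, so $v^*\in H'$ and $v$ is unitary. Thus
$H'=H$. The weak and strong topologies agree on unitaries, so $H$ is strongly
compact. Finally, $\Pi_n\xi=\int v^{\otimes n}\xi\,d\nu=\xi$ for every
$\xi\in(K^{\otimes n})^H$.
\end{proof}

\end{document}
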